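\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kbar}{\bar{k}}

\title{Polarizations, torsors and quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Poonen and Stoll asked whether every polarization of an abelian variety $A$ comes from a line bundle on some $A$-torsor. Laga proved that there are counterexamples of every type $(1,\dots,1,2,\dots,2)$ with at least three $1$'s and at least four $2$'s.

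We give a short and elementary proof of this theorem, by gluing three quadratic twists of a genus-$2$ Jacobian along their $2$-torsion. The proof shows that two $1$'s are enough, which is optimal. Gluing two twists gives a counterexample of dimension $4$.
\end{abstract}

\section{Introduction}

\subsection{Context}

Let $k$ be a field of characteristic zero, with algebraic closure $\kbar$ and absolute Galois group $\Gal_k$. Let $X$ be a torsor under an abelian variety $A/k$. The group $\Pic^0(X_{\kbar})$ is canonically identified with $A^{\vee}(\kbar)$. So, writing Picard groups additively and $t_a$ for translation by $a$, each class $\ell\in\Pic(X_{\kbar})$ gives a homomorphism
\[
\phi_\ell\colon A_{\kbar}\rightarrow A^{\vee}_{\kbar},\quad a\mapsto t_a^*\ell-\ell .
\]
We say that a polarization $\lambda\colon A\rightarrow A^{\vee}$ is \emph{represented on a torsor} if $\lambda=\phi_\ell$ for some $A$-torsor $X$ over $k$ and some $\ell\in\mathbf{Pic}_X(k)=\Pic(X_{\kbar})^{\Gal_k}$. For instance, the theta divisor of a curve $C$ of genus $g$ represents the principal polarization of its Jacobian on the torsor $\mathbf{Pic}^{g-1}_C$.

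\begin{question}\label{question}
Is every polarization represented on a torsor?
\end{question}

Poonen and Stoll \cite[\S4]{PS99} asked this with the extra requirement that $\ell$ come from a line bundle on $X$. The form above is taken from \cite{Lag25}, and a negative answer to it settles both versions.

A polarization $\lambda$ on a $g$-dimensional abelian variety has \emph{type} $(d_1,\dots,d_g)$, where $d_1\mid\dots\mid d_g$, if its kernel $A[\lambda]$ is isomorphic over $\kbar$ to $\prod_i(\Z/d_i\Z)^2$. Laga \cite{Lag25} showed that the answer for a given pair $(A,\lambda)$ is determined by $A[\lambda]$ and its Weil pairing. He deduced that it is positive in several cases, including odd degree and dimension at most $2$. He then answered the question of Poonen and Stoll with the following theorem.

\begin{theorem}[{Laga \cite[\S1.2]{Lag25}}]\label{theorem: Laga}
Let $D=(1,\dots,1,2,\dots,2)$, with at least three entries equal to $1$ and at least four equal to $2$. Over some field of characteristic zero, there is an abelian variety with a polarization of type $D$ that is not represented on a torsor.
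\end{theorem}

The proof in \cite[\S5 and Appendix]{Lag25}, which is the only one we know of, uses theta groups to define an obstruction class on a Siegel modular variety, and shows that this class survives at the generic point. It relies on Griess's nonsplitting theorem \cite{Gri73}, Totaro's extension \cite{Tot25} of the work of Merkurjev and Scavia on negligible cohomology \cite{MS25}, Borel's theorem on stable cohomology \cite{Bor74}, the congruence subgroup property \cite{BMS67}, and a computation of the abelianization of a $2$-adic paramodular congruence subgroup. Here we prove Theorem \ref{theorem: Laga} without any of these.

\subsection{Results}

Fix a field $F$ of characteristic zero that has a Galois extension whose group is the alternating group $\mathfrak{A}_5$. For example, $F$ can be $\Q$ or $\mathbb{C}(z)$.

\begin{theorem}\label{theorem: main}
Let $D=(1,\dots,1,2,\dots,2)$, with at least two entries equal to $1$ and at least four equal to $2$. Over the rational function field $F(u_1,u_2,u_3)$, there is an abelian variety with a polarization of type $D$ that is not represented on a torsor.
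\end{theorem}

This contains Theorem \ref{theorem: Laga}. Neither bound can be lowered: a polarization of type $(1,\dots,1,2,\dots,2)$ is represented on a torsor if there is at most one $1$, by \cite[\S3.5]{PR11}, or if there are at most three $2$'s, by \cite[\S1.2]{Lag25}.

The same argument also gives smaller examples.

\begin{theorem}\label{theorem: dimension four}
For every $g\geq 4$, there is a $g$-dimensional abelian variety over $F(u_1,u_2)$ with a polarization of type $(1,\dots,1,4,4)$ that is not represented on a torsor.
\end{theorem}

Of the dimensions $3,4,5,6$ left open in \cite{Lag25}, only $3$ remains. Our examples differ from the one used in \cite{Lag25}, namely the generic polarized abelian variety with level structure, and we make no claim about that variety.

\subsection{Methods}

Suppose that $\ell$ represents $\lambda$ on $X$. Each point $x\in X(\kbar)$ turns $\ell$ into a line bundle $L_x$ on $A_{\kbar}$, and the points for which $L_x$ is symmetric form a finite Galois-stable set $Y$. We look for a subgroup $G\subset\Gal_k$, and elements $\sigma_i\in\Gal_k$ commuting with $G$, such that the points of $Y$ fixed by all the $\sigma_i$ give exactly one line bundle. This line bundle is then $G$-invariant, and so is the quadratic form on $A[2]$ that Mumford attaches to it. We get a contradiction if $G$ preserves no such form.

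In our examples $A$ is a quotient of a product of quadratic twists of a Jacobian $J/F$. The element $\sigma_i$ acts as $-1$ on the torsion of the $i$th factor, and $G$ acts on $J[2]$ as $\SL_2(\F_4)$ acts on $\F_4^2$.

The individual ingredients are known. The map $x\mapsto L_x$ and its relation to symmetric line bundles and quadratic forms appear in Poonen--Rains \cite[\S\S3.4, 3.6]{PR11} and in \cite[\S\S3.4, 3.6]{Lag25}. The fixed point argument is a form of inflation--restriction for commuting subgroups. Gluing along torsion is classical, see for example \cite{HLP00}. Abelian surfaces with mod $2$ image $\SL_2(\F_4)$ were studied by Shepherd-Barron and Taylor \cite{SBT97}. The standard way of prescribing $J[2]$ that we use in Lemma \ref{lemma: Jacobian} is also used in \cite[\S4.2]{Lag25}, to obtain positive results. Our proofs do not depend on any result of \cite{Lag25}.

\subsection{Organization}

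Section \ref{section: preliminaries} recalls standard facts and treats products. Section \ref{section: obstruction} contains the fixed point argument. In Section \ref{section: proofs} we construct the examples and prove Theorems \ref{theorem: main} and \ref{theorem: dimension four}.

\section{Preliminaries}\label{section: preliminaries}

All fields have characteristic zero. We identify a finite group scheme over $k$ with the Galois module of its $\kbar$-points, and $\mu_2$ with $\F_2$.

\subsection{Weil pairings and symmetric line bundles}\label{subsection: facts}

Let $A/k$ be an abelian variety. A class $L\in\Pic(A_{\kbar})$ is \emph{symmetric} if $[-1]^*L=L$. A \emph{quadratic refinement} of a bilinear form $e\colon M\times M\rightarrow\F_2$ is a function $q\colon M\rightarrow\F_2$ such that $q(x+y)=q(x)+q(y)+e(x,y)$ for all $x,y\in M$. We use three classical facts.

\begin{enumerate}
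\item[(F1)] The map $[-1]^*$ acts as $-1$ on $A^{\vee}(\kbar)$ and as the identity on $\Pic(A_{\kbar})/A^{\vee}(\kbar)$ \cite[\S8]{Mum70}.

\item[(F2)] The Weil pairing $e_2\colon A[2]\times A^{\vee}[2]\rightarrow\F_2$ is perfect. If $\pi\colon A\rightarrow B$ is an isogeny, then $\deg\pi^{\vee}=\deg\pi$, and $e_2(a,\pi^{\vee}b)=e_2(\pi a,b)$ for $a\in A[2]$ and $b\in B^{\vee}[2]$ \cite[\S\S15, 20]{Mum70}. For a polarization $\lambda$ and $a,a'\in A[2]$, we put $e_2^{\lambda}(a,a')=e_2(a,\lambda a')$.

\item[(F3)] A symmetric class $L$ with $\phi_L=\lambda$ determines a quadratic refinement $q_L$ of $e_2^{\lambda}$, and $q_{\gamma L}(\gamma a)=q_L(a)$ for all $\gamma\in\Gal_k$ and $a\in A[2]$; see \cite[\S2]{Mum66} and \cite[\S3.4]{PR11}. (Normalize an isomorphism $L\simeq[-1]^*L$ to be the identity on the fiber at $0$. It then acts on the fiber at $a$ by the sign $(-1)^{q_L(a)}$.)
\end{enumerate}

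\subsection{Line bundles on torsors}

Let $X$ be an $A$-torsor, and suppose that $\ell\in\Pic(X_{\kbar})^{\Gal_k}$ satisfies $\phi_\ell=\lambda$. For $x\in X(\kbar)$, let $t_x\colon A_{\kbar}\rightarrow X_{\kbar}$ be the isomorphism $a\mapsto x+a$, and put $L_x=t_x^*\ell$. The identification of $\Pic^0(X_{\kbar})$ with $A^{\vee}(\kbar)$ is given by $t_x^*$, for any $x$. Since $t_{x+a}=t_a\circ t_x=t_x\circ t_a$ and $\ell$ is Galois invariant, we have
\begin{equation}\label{equation: Lx}
L_{x+a}=L_x+\lambda(a),\qquad \phi_{L_x}=\lambda,\qquad \gamma L_x=L_{\gamma x}
\end{equation}
for all $a\in A(\kbar)$ and $\gamma\in\Gal_k$.

\begin{lemma}\label{lemma: products}
Let $(A,\lambda)$ and $(A',\lambda')$ be polarized abelian varieties over $k$. If $\lambda\times\lambda'$ is represented on a torsor, then so is $\lambda$.
\end{lemma}

\begin{proof}
Every torsor under $A\times A'$ is a product $X\times X'$ of an $A$-torsor and an $A'$-torsor. Let $\ell$ be a Galois invariant class on such a product with $\phi_\ell=\lambda\times\lambda'$. For $z\in X'(\kbar)$, let $\ell_z\in\Pic(X_{\kbar})$ be its restriction to $X_{\kbar}\times\{z\}$.

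For $a'\in A'(\kbar)$, the difference $\ell_{z+a'}-\ell_z$ is the restriction of $\phi_\ell(0,a')=(0,\lambda'(a'))$, so it is zero. Thus $\ell_z$ does not depend on $z$. Since $\gamma\ell_z=\ell_{\gamma z}$ for $\gamma\in\Gal_k$, it is Galois invariant. Finally, $t_a^*\ell_z-\ell_z$ is the restriction of $\phi_\ell(a,0)=(\lambda(a),0)$, which is $\lambda(a)$.
\end{proof}

\section{Polarizations and invariant quadratic forms}\label{section: obstruction}

\begin{proposition}\label{proposition: obstruction}
Let $(A,\lambda)$ be a polarized abelian variety over $k$, with $\deg\lambda$ a power of $2$. Let $G\subset\Gal_k$ be a subgroup, and let $\sigma_1,\dots,\sigma_r\in\Gal_k$ commute with every element of $G$. Assume that:
\begin{enumerate}
\item[(a)] no composition factor of the $G$-module $A[2]$ is the trivial module $\F_2$;
\item[(b)] every torsion point of $A(\kbar)$ fixed by $\sigma_1,\dots,\sigma_r$ lies in $A[\lambda]$;
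\item[(c)] $e_2^{\lambda}$ has no $G$-invariant quadratic refinement.
\end{enumerate}
Then $\lambda$ is not represented on a torsor.
\end{proposition}

\begin{proof}
Suppose that $\ell$ represents $\lambda$ on $X$, and let
\[
Y=\{x\in X(\kbar) : L_x\text{ is symmetric}\}.
\]
By (F1) and \eqref{equation: Lx}, the class $L_x-[-1]^*L_x$ lies in $A^{\vee}(\kbar)$, and replacing $x$ by $x+a$ adds $2\lambda(a)$ to it. Since $2\lambda$ is surjective, $Y$ is nonempty and is a single orbit of $K=\ker(2\lambda)$. By \eqref{equation: Lx}, it is stable under $\Gal_k$.

We claim that the $\sigma_i$ have a common fixed point in $Y$. Consider the maps
\[
d\colon K\rightarrow K^r,\quad a\mapsto(\sigma_ia-a)_i,
\qquad\qquad
\delta\colon Y\rightarrow K^r,\quad y\mapsto(\sigma_iy-y)_i .
\]
Both are $G$-equivariant, because the $\sigma_i$ commute with $G$. Moreover $d$ is a homomorphism and $\delta(y+a)=\delta(y)+d(a)$. Hence $\delta(Y)$ is a $G$-stable coset of $d(K)$, that is, a $G$-invariant element of $K^r/d(K)$.

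Now $K\subset A[2^N]$ for some $N$, and $A[2^N]$ has a filtration with successive quotients $A[2]$. So by (a), the $G$-module $K^r/d(K)$ has no trivial composition factor, and therefore no nonzero invariant element. It follows that $\delta(Y)=d(K)$. In particular $\delta(y)=0$ for some $y\in Y$, as claimed.

For $\gamma\in G$, the point $\gamma y\in Y$ is also fixed by all the $\sigma_i$, and hence so is $\gamma y-y\in K$. By (b) and \eqref{equation: Lx},
\[
\gamma L_y=L_{\gamma y}=L_y+\lambda(\gamma y-y)=L_y .
\]
Thus $L_y$ is symmetric and $G$-invariant. By (F3), $q_{L_y}$ is a $G$-invariant quadratic refinement of $e_2^{\lambda}$, which contradicts (c).
\end{proof}

\section{Proofs of Theorems \ref{theorem: main} and \ref{theorem: dimension four}}\label{section: proofs}

Let $r\in\{2,3\}$ and $k=F(u_1,\dots,u_r)$. The case $r=3$ will give Theorem \ref{theorem: main}, and the case $r=2$ will give Theorem \ref{theorem: dimension four}.

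\subsection{A Jacobian and its quadratic twists}

Write $\F_4=\F_2(\omega)$, where $\omega^2+\omega+1=0$. On $V=\F_4^2$, define
\[
\langle v,w\rangle=\Tr_{\F_4/\F_2}\det(v,w).
\]
This is a nondegenerate alternating $\F_2$-bilinear form, and $\langle\omega v,w\rangle=\langle v,\omega w\rangle$. The group $\SL_2(\F_4)$ preserves it and acts transitively on $V\setminus\{0\}$. Since $\SL_2(\F_4)\simeq\mathfrak{A}_5$, we may fix a continuous surjection $\rho\colon\Gal_F\rightarrow\SL_2(\F_4)$, which makes $V$ a Galois module.

\begin{lemma}\label{lemma: Jacobian}
There is a separable sextic $f\in F[x]$ such that the Jacobian $J$ of $y^2=f(x)$ admits a Galois equivariant isomorphism $J[2]\simeq V$ carrying the Weil pairing to $\langle\cdot,\cdot\rangle$.
\end{lemma}

\begin{proof}
Let $W$ be the $\F_2$-vector space of subsets of $\{1,\dots,6\}$ of even cardinality, taken modulo complementation, with the symplectic form $(I,I')\mapsto\#(I\cap I')\bmod 2$. If the roots of a separable sextic are labeled $1,\dots,6$, then the $2$-torsion of the corresponding Jacobian is $W$, this form is the Weil pairing, and $\Gal_F$ acts by permuting the roots \cite[\S\S6--7]{PS97}.

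The symmetric group $\mathfrak{S}_6$ acts faithfully on $W$ and $\#\Sp_4(\F_2)=720$, so $\mathfrak{S}_6=\Sp(W)$. After choosing an isometry $V\simeq W$, we can therefore view $\rho$ as an action of $\Gal_F$ on $\{1,\dots,6\}$. Since $F$ is infinite, the associated \'etale algebra has the form $F[x]/(f)$, and this $f$ works.
\end{proof}

Next we choose the Galois elements. Let $\Omega_0=\bar{F}$ and $\Omega_i=\bigcup_{n\geq1}\Omega_{i-1}((u_i^{1/n}))$. By Puiseux's theorem $\Omega_r$ is algebraically closed, and we take $\kbar$ to be the algebraic closure of $k$ inside it. Let $\mu_\infty\subset\bar{F}^{\times}$ be the group of roots of unity, and fix an isomorphism $\zeta\colon\Q/\Z\rightarrow\mu_\infty$.
\begin{itemize}
\item Let $G=\Gal(\bar{F}/F(\mu_\infty))$ act on $\Omega_r$ coefficientwise.
\item Let $\sigma_i$ act on $\Omega_r$ by multiplying the coefficient of $u_1^{\alpha_1}\cdots u_r^{\alpha_r}$ by $\zeta(\alpha_i)$.
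\end{itemize}
These are field automorphisms fixing $k$, so by restriction we may regard $G$ as a subgroup and the $\sigma_i$ as elements of $\Gal_k$. Each $\sigma_i$ commutes with $G$, because $G$ fixes the roots of unity. Since $G$ contains the commutator subgroup of $\Gal_F$ and $\mathfrak{A}_5$ is perfect, we have $\rho(G)=\SL_2(\F_4)$. Hence $G$ is transitive on $V\setminus\{0\}$. In particular, $V$ is a nontrivial simple $G$-module.

Let $J_i/k$ be the Jacobian of $u_iy^2=f(x)$, and let
\[
B=J_1\times\dots\times J_r ,
\]
with the product principal polarization $\mu$. The square root $u_i^{1/2}$ identifies $J_i$ with $J$ over $\kbar$, compatibly with the polarizations. This identifies the torsion subgroup of $B(\kbar)$ with $(J(\bar{F})_{\mathrm{tors}})^r$. An element $\gamma\in\Gal_k$ acts on the $i$th coordinate by its action on $J(\bar{F})$, multiplied by the sign $\gamma(u_i^{1/2})/u_i^{1/2}$. This has two consequences.
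\begin{itemize}
\item On torsion points of $B$, the element $\sigma_i$ negates the $i$th coordinate and fixes the others.
\item The group $\Gal_k$ acts on $B[2]=V^r$ diagonally through $\rho$.
\end{itemize}
The Weil pairing on $V^r$ is $e_2^{\mu}(v,w)=\sum_i\langle v_i,w_i\rangle$.

\subsection{Gluing the twists}

Let $S\subset B[2]$ be the kernel of the surjection
\[
s\colon V^r\rightarrow V,\qquad (v_1,\dots,v_r)\mapsto\sum_{i=1}^r\omega^iv_i .
\]
The map $s$ is $\Gal_k$-equivariant because $\rho$ is $\F_4$-linear. So $A=B/S$ is an abelian variety over $k$, of dimension $2r$. Let $p\colon B\rightarrow A$ be the quotient map, and let $\pi\colon A\rightarrow B$ be the isogeny with $\pi\circ p=[2]$. Then also $p\circ\pi=[2]$, so $A[2]=\pi^{-1}(S)$. Moreover $\ker\pi=p(B[2])=V^r/S$, which $s$ identifies with $V$. We obtain an exact sequence of Galois modules
\begin{equation}\label{equation: A[2]}
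0\rightarrow V\rightarrow A[2]\xrightarrow{\ \pi\ }S\rightarrow0 .
\end{equation}
Let $\lambda=\pi^{\vee}\circ\mu\circ\pi$ be the pullback of $\mu$ along $\pi$. As $\deg\pi=2^4$, this is a polarization of degree $2^8$ on $A$. By (F2),
\begin{equation}\label{equation: pairing}
e_2^{\lambda}(a,a')=e_2^{\mu}(\pi a,\pi a')\qquad\text{for }a,a'\in A[2].
\end{equation}

\begin{lemma}\label{lemma: type}
The type of $\lambda$ is $(1,1,2,2,2,2)$ if $r=3$, and $(1,1,4,4)$ if $r=2$.
\end{lemma}

\begin{proof}
The subgroup $H=\{(\omega^iv)_i : v\in V\}\subset B[2]$ is orthogonal to $S$, since $\sum_i\langle w_i,\omega^iv\rangle=\langle s(w),v\rangle$ for $w\in V^r$. For $h\in H$ and $a\in A[2]$ we therefore have $e_2(a,\pi^{\vee}\mu h)=e_2^{\mu}(\pi a,h)=0$. Hence $H\subset\ker(\pi^{\vee}\circ\mu)$, with equality because both groups have order $2^4$. So $A[\lambda]=\pi^{-1}(H)$, and
\[
2\cdot A[\lambda]=p(H)\simeq s(H)=\Bigl(\sum_{i=1}^r\omega^{2i}\Bigr)V .
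\]
The sum equals $0$ if $r=3$ and $1$ if $r=2$. As $A[\lambda]$ has order $2^8$, it is isomorphic to $(\Z/2\Z)^8$ in the first case and to $(\Z/4\Z)^4$ in the second.
\end{proof}

\begin{proposition}\label{proposition: example}
The polarization $\lambda$ is not represented on a torsor.
\end{proposition}

\begin{proof}
We check the three conditions of Proposition \ref{proposition: obstruction}.

(a) By \eqref{equation: A[2]} and the inclusion $S\subset V^r$, every composition factor of the $G$-module $A[2]$ is isomorphic to $V$.

(b) Let $a\in A(\kbar)$ be a torsion point fixed by all the $\sigma_i$. Write $a=p(b)$, where $b=(b_1,\dots,b_r)$ is a torsion point of $B$. For each $i$, the point
\[
b-\sigma_ib=(0,\dots,0,2b_i,0,\dots,0)
\]
lies in $\ker p=S$. No element of $S$ has exactly one nonzero coordinate, so $2b_i=0$. Hence $\pi(a)=2b=0$, and so $\lambda(a)=0$.

(c) Suppose that $q$ is a $G$-invariant quadratic refinement of $e_2^{\lambda}$. By \eqref{equation: pairing}, the subgroup $\ker\pi\simeq V$ is orthogonal to all of $A[2]$. The restriction of $q$ to it is thus a $G$-invariant homomorphism $V\rightarrow\F_2$, which must be zero. It follows that $q$ is constant on the cosets of $\ker\pi$, so it descends to a $G$-invariant quadratic refinement of $e_2^{\mu}$ on $S$.

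Pull this refinement back along the $G$-equivariant homomorphism $V\rightarrow S$ that sends $v$ to $(\omega v,v,0)$ if $r=3$, and to $(\omega v,v)$ if $r=2$. We get a $G$-invariant function $q'\colon V\rightarrow\F_2$ with
\[
q'(v+w)+q'(v)+q'(w)=\langle\omega v,\omega w\rangle+\langle v,w\rangle=\langle v,\omega w\rangle .
\]
By transitivity, $q'$ is constant on $V\setminus\{0\}$. So $\langle v,\omega w\rangle$ takes the same value on all pairs of distinct nonzero vectors $v,w$. But for $v=(1,0)$, it equals $0$ when $w=(\omega,0)$, and it equals $\Tr_{\F_4/\F_2}(\omega)=1$ when $w=(0,1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem: main} and \ref{theorem: dimension four}]
Lemma \ref{lemma: type} and Proposition \ref{proposition: example} give examples of type $(1,1,2,2,2,2)$ over $F(u_1,u_2,u_3)$ and of type $(1,1,4,4)$ over $F(u_1,u_2)$. An elliptic curve over $k$ has polarizations of types $(1)$ and $(2)$. Taking a product with one of these inserts a $1$ or a $2$ into the type, and by Lemma \ref{lemma: products} the product polarization is again not represented on a torsor. Repeating this gives all the required types.
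\end{proof}

\end{document}
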